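\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{T-duality for iterated sphere bundles,\\ one sphere at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavalcanti constructed T-duals of level-one iterated sphere bundles by encoding them as vanishing Massey products. We give a direct proof of his theorem, in which the spheres are exchanged one at a time, starting from the top. A single instance of the Leibniz rule shows both that the reverse dual can be built and that it is a T-dual.
\end{abstract}

\noindent MSC classification 2020: 55R25, 57R20, 81T30.\\
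Keywords: sphere bundles, Euler class, T-duality.

\tableofcontents

\section{Introduction}

We give a short proof of the main result of \cite{Cav26}. For a level-one iterated sphere bundle with a closed, odd, level-one flux $H$, that result says that
\begin{enumerate}
\item every (unimodular) reverse dual is a (unimodular) T-dual, and
\item a reverse dual exists when the data are integral cochains.
\end{enumerate}
The first statement is Theorem 5.3 of \cite{Cav26}. The second, which turns it into an existence theorem, is the outcome of Sections 2--4 of that paper.

T-duality exchanges part of a flux with an Euler class. Its topological form for circle bundles is due to Bouwknegt, Evslin and Mathai \cite{BEM04}, and it was extended to sphere bundles in \cite{BEM15,LSW16,CHU24}. If $\psi$ is an angular form and $H=h+\psi e$, the dual bundle carries a form $\chi$ with $d\chi=e$, and the dual flux is $h+(d\psi)\chi$. Bunke and Schick \cite{BS05} iterated circle duality to treat certain torus bundles. Torus bundles with monodromy are treated in \cite{Ba15}, and fibrations whose generators all have basic differentials in \cite{Cav25}.

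For iterated sphere bundles, the only proof we know is that of \cite{Cav26}, and it has four stages. The bundle and flux are converted into a matrix of cochains, which is shown to satisfy the equations of a vanishing Massey product. These equations are used to build an algebraic tower in the opposite order. The matrix is then conjugated to make that tower geometric. A last matrix computation verifies T-duality.

We replace the four stages by the exchange $h+\psi e\mapsto h+(d\psi)\chi$, applied from the top of the tower downwards. Each exchange alters the flux by an exact term. The flux therefore stays closed, which supplies the Euler cocycle for the next exchange, and the primitives add up to the T-duality kernel. The Massey equations are never derived or used. The argument also factors the duality into dualities of single sphere bundles.

The exchange formula is taken from \cite{BEM04,CHU24} and the idea of iterating from \cite{BS05}. The reverse dual and the kernel are Cavalcanti's, and the sum of our steps is the identity he obtains with matrices. What we add is the sequence of intermediate fluxes \eqref{eq:flux}. We use no result of \cite{Cav26}. Beyond textbook facts, we need only the realisation of multiples of integral classes as Euler classes. As in \cite{Cav26}, it enters only in the second statement.

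Section \ref{sec:bundles} fixes the definitions, Section \ref{sec:duality} contains the proof and Section \ref{sec:examples} gives two examples.

\section{Sphere bundles and reverse duals}\label{sec:bundles}

Both differential forms and singular cochains are used in \cite{Cav26}, so we treat them together. For a manifold $X$, let $C(X)$ denote either the de Rham algebra or the normalised real singular cochains with the cup product. In both cases we call its elements cochains, and we never commute two factors. Pull-back along a bundle projection is injective, and we omit it from the notation.

\begin{definition}
An \emph{angular cochain} on an oriented $S^r$-bundle $S\to B$, with $r$ odd, is an element $\psi\in C^r(S)$ which represents the orientation class on each fibre and satisfies $d\psi\in C(B)$.
\end{definition}

Angular cochains exist, with integer values in the singular case, and $d\psi$ represents the Euler class. This is the usual description of the Euler class by transgression (see \cite[\S 11]{BT82} for forms), and we let it fix the sign of that class. We recall two standard facts about a single sphere bundle.

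\begin{lemma}\label{lem:free}
If $\psi$ is angular and $u+\psi v=0$ with $u,v\in C(B)$, then $v=0$.
\end{lemma}

\begin{proof}
For forms, integrate over the fibres. For singular cochains, let $\sigma$ be a $q$-simplex of $B$. In the fibre over its first vertex, choose an $r$-simplex $\tau$ with $\psi(\tau)\neq0$. Let $\rho\colon\Delta^{r+q}\to\Delta^q$ be the degeneracy which collapses the front $r$-face. That face is a deformation retract of $\Delta^{r+q}$, so $\sigma\rho$ has a lift extending $\tau$. On this lift $u$ vanishes, because $\sigma\rho$ is degenerate, and $\psi v$ takes the value $\psi(\tau)v(\sigma)$. Hence $v(\sigma)=0$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $e$ be an integral singular cocycle of even degree $r+1\geq2$ on a manifold $B$. There are an integer $m\geq1$ and an oriented $S^r$-bundle over $B$ with an integral angular cochain $\psi$ such that $d\psi=me$. If $[e]$ is an Euler class, as it always is for $r=1$, we can take $m=1$.
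\end{lemma}

\begin{proof}
On a finite-dimensional CW complex, every integral class of even degree $r+1\geq2$ has a positive multiple which is the Euler class of an oriented vector bundle of rank $r+1$ \cite{GSW02}; see also \cite[Lemma B.1]{BK03}. Take a sphere bundle with Euler class $m[e]$ and an integral angular cochain $\psi'$. Then $me-d\psi'=db$ for an integral cochain $b$ on $B$, and we put $\psi=\psi'+b$.
\end{proof}

The next three definitions are those of \cite{Cav26}.

\begin{definition}
Let $E=E_N\to\dots\to E_0=M$ be a tower of oriented sphere bundles with angular cochains $\Psi=\{\psi_1,\dots,\psi_N\}$ of odd degrees $r_1,\dots,r_N$. Let $H\in C(E)$ be closed and odd, and put $\psi_0=1$. The triple $(E,\Psi,H)$ has \emph{level one} if there are $a^i_k\in C(M)$, for $0\leq i<k\leq N+1$, with
\begin{equation}\label{eq:left}
d\psi_j=\sum_{i<j}\psi_i\,a^i_j\quad(1\leq j\leq N),
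\qquad H=\sum_{i\leq N}\psi_i\,a^i_{N+1}.
\end{equation}
\end{definition}

\begin{definition}
Let $\hat E=\hat E_N\to\dots\to\hat E_0=M$ be a second tower, with angular cochains $\hat\Psi=\{\hat\psi^1,\dots,\hat\psi^N\}$ and a closed odd cochain $\hat H$. It is a \emph{reverse dual} of $(E,\Psi,H)$ if there are nonzero real numbers $\lambda_1,\dots,\lambda_N$ such that the cochains $\chi_j=\lambda_j\hat\psi^{N+1-j}$ and $\chi_{N+1}=1$ satisfy
\begin{equation}\label{eq:right}
d\chi_j=\sum_{k>j}a^j_k\,\chi_k\quad(1\leq j\leq N),
\qquad \hat H=\sum_{k>0}a^0_k\,\chi_k.
\end{equation}
It is \emph{unimodular} if each $\lambda_j$ can be taken to be $\pm1$.
\end{definition}

With $\lambda_0=\lambda_{N+1}=1$, equation \eqref{eq:right} says that the coefficients of the second triple, with its generators written on the right, are $\lambda_i^{-1}a^i_k\lambda_k$. This is the condition written $\hat A=P^{-1}AP$ in \cite{Cav26}.

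\begin{definition}
Two level-one triples over $M$ are \emph{T-dual} if
\[
H-\hat H=dF\qquad\text{on }E\times_M\hat E,
\]
where the \emph{kernel} $F$ is at most quadratic in $\Psi\cup\hat\Psi$ with coefficients in $C(M)$, and the degree-zero coefficients of the terms $\psi_i\hat\psi^k$, $1\leq i,k\leq N$, form an invertible matrix. The duality is \emph{unimodular} if this matrix lies in $\mathrm{GL}(N,\mathbb Z)$.
\end{definition}

\section{T-duality}\label{sec:duality}

\begin{theorem}[Cavalcanti \cite{Cav26}]\label{theo:main}
Let $(E,\Psi,H)$ have level one, with $H$ of odd degree $l$.
\begin{enumerate}
\item Every (unimodular) reverse dual of $(E,\Psi,H)$ is a (unimodular) T-dual of it.
\item If the $a^i_k$ are integral singular cochains and $l>r_j$ for all $j$, then a reverse dual exists.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\chi_k$ for $k>j$, put
\begin{equation}\label{eq:flux}
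H_j=\sum_{i\leq j<k}\psi_i\,a^i_k\,\chi_k,
\qquad e_j=\sum_{k>j}a^j_k\,\chi_k.
\end{equation}
Thus $H_j$ lives on $E_j\times_M\hat E_{N-j}$, $e_j$ lives on $\hat E_{N-j}$, and $H_N=H$. For $1\leq j\leq N$, let $h_j$ be the sum of the terms with $i<j<k$, which are common to $H_j$ and $H_{j-1}$. Then
\[
H_j=h_j+\psi_j\,e_j,\qquad H_{j-1}=h_j+(d\psi_j)\chi_j,
\]
the second by \eqref{eq:left}. Since $\psi_j$ is odd, the Leibniz rule gives
\begin{equation}\label{eq:step}
H_{j-1}=H_j+d(\psi_j\chi_j)\qquad\text{whenever } d\chi_j=e_j.
\end{equation}

\emph{Part 1.} For a reverse dual, \eqref{eq:right} says that $d\chi_j=e_j$ for $1\leq j\leq N$ and that $H_0=\hat H$. Adding the equations \eqref{eq:step}, we get $H-\hat H=dF$ with
\[
F=-\sum_{j=1}^N\lambda_j\,\psi_j\,\hat\psi^{N+1-j}.
\]
The matrix of $F$ is antidiagonal with entries $-\lambda_j$. It is invertible, and it lies in $\mathrm{GL}(N,\mathbb Z)$ if each $\lambda_j=\pm1$.

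\emph{Part 2.} We solve $d\chi_j=e_j$ for $j=N,\dots,1$ in turn, starting from $\hat E_0=M$ and $\chi_{N+1}=1$. Suppose that $\hat E_{N-j}$ has been built and that, for $j<k\leq N$, the cochain $\chi_k$ is a nonzero rational multiple of an integral angular cochain $\hat\psi^{N+1-k}$ of degree $l-1-r_k$, with $d\chi_k=e_k$.

By \eqref{eq:step}, $H_j-H$ is exact on $E\times_M\hat E_{N-j}$. So $H_j$ is closed:
\[
0=dH_j=\bigl(dh_j+(d\psi_j)e_j\bigr)-\psi_j\,de_j.
\]
Both the bracket and $de_j$ live on the base of the sphere bundle
\[
E_j\times_M\hat E_{N-j}\longrightarrow E_{j-1}\times_M\hat E_{N-j},
\]
for which $\psi_j$ is angular. Hence $de_j=0$ by Lemma \ref{lem:free}.

The cocycle $e_j$ on $\hat E_{N-j}$ has even degree $l-r_j\geq2$, and a positive integer multiple of it is integral. Lemma \ref{lem:euler} gives a sphere bundle $\hat E_{N+1-j}\to\hat E_{N-j}$ with an integral angular cochain $\hat\psi^{N+1-j}$ such that $d\hat\psi^{N+1-j}=m_je_j$ for some integer $m_j\geq1$. Taking $\lambda_j=1/m_j$ completes the step.

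After the last step, put $\hat H=H_0$. It is closed by \eqref{eq:step}, and \eqref{eq:right} holds by construction.
\end{proof}

\begin{remark}[Unimodularity]
If each $e_j$ met in the construction represents an Euler class, we can take every $m_j=1$. The dual is then unimodular and $\hat H$ is integral. In particular, this happens for iterated circle bundles with $l=3$.
\end{remark}

\begin{remark}[The hypotheses of Part 2]\label{rem:forms}
The inequalities $l>r_j$ say that the dual spheres have positive dimension. They are explicit in \cite{CHU24} and tacit in \cite{Cav26}. They cannot be dropped: for $S^l$ over a point with $H=\psi_1$, equation \eqref{eq:right} would read $d\chi_1=1$.

With differential forms, the same induction shows that each $e_j$ is closed. Step $j$ can then be carried out, with a real $\lambda_j$, exactly when $[e_j]$ is a real multiple of an integral class. Example \ref{ex:irrational} shows that integrality of $[H]$ alone does not ensure this.
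\end{remark}

\begin{remark}[Factorisation]
The spaces $X_j=E_j\times_M\hat E_{N-j}$ and $X_{j-1}$ are sphere bundles over the common base $E_{j-1}\times_M\hat E_{N-j}$. By \eqref{eq:step}, they are T-dual over that base, with kernel $-\psi_j\chi_j$. So reverse duality is a chain of $N$ spherical T-dualities,
\[
(E,H)=(X_N,H_N)\longleftrightarrow\cdots\longleftrightarrow(X_0,H_0)=(\hat E,\hat H).
\]
The last sphere of $E$ is exchanged first, which accounts for the reversal of order.
\end{remark}

\section{Examples}\label{sec:examples}

Both examples use differential forms and $l=3$.

\begin{example}[The Heisenberg manifold]
As in \cite[Section 6]{Cav26}, view the Heisenberg manifold as a tower of two circles over $M=\mathbb R/\mathbb Z$, with coordinate $y$ and
\[
d\psi_1=0,\qquad d\psi_2=-\psi_1\,dy,\qquad H=0.
\]
Here $e_2=0$, so we take $\hat E_1=M\times\mathbb R/\mathbb Z$ and $\chi_2=dt$. The intermediate space $X_1$ is a three-torus with the unit flux $H_1=-\psi_1\,dy\,dt$. Next $e_1=-dy\,dt$, so $\hat E_2$ is again the Heisenberg manifold, and $\hat H=(d\psi_1)\chi_1=0$. The self-duality found in \cite{Cav26} thus consists of two uses of the duality between the Heisenberg manifold and the three-torus with flux \cite{BEM04}.
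\end{example}

\begin{example}[An integral class with no reverse dual]\label{ex:irrational}
Let $M=S^2\times S^2$, with area forms $\omega_1,\omega_2$ of integral one on the factors. Using the two Hopf fibrations, let $E=S^3\times S^3\times S^1$, with $d\psi_1=\omega_1$, $d\psi_2=\omega_2$ and $d\psi_3=0$. The level-one form
\[
H=\psi_3(\omega_1+\sqrt2\,\omega_2)=-d\bigl(\psi_3(\psi_1+\sqrt2\,\psi_2)\bigr)
\]
is exact, so its class is integral. A reverse dual would begin with a circle bundle whose real Euler class is $\lambda_3^{-1}[\omega_1+\sqrt2\,\omega_2]$. No such class is integral, so this triple has no reverse dual. This is why Part 2 of Theorem \ref{theo:main}, like the construction in \cite{Cav26}, imposes integrality on the coefficients.
\end{example}

\end{document}
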